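\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\leg}[1]{\left(\frac{#1}{\ell}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quartic surfaces over finite fields and K3 surfaces of positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

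\begin{document}

\begin{abstract}
A very general complex quartic surface has no nontrivial automorphism. We show that over a finite field $\FF_q$ of odd characteristic, all but a proportion $O((\log q)^{-1/2})$ of the smooth quartic surfaces have an infinite cyclic geometric automorphism group, generated by an automorphism of positive entropy. The generator is defined over $\FF_q$ for asymptotically half of them.

We also prove that every K3 surface of geometric Picard rank one over a number field has an automorphism of positive entropy modulo a set of primes of density one, and we characterize all K3 surfaces with this property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quartic surfaces}
Consider smooth hypersurfaces of fixed positive dimension and fixed degree at least $3$. Except for plane cubics and quartic surfaces, all their automorphisms are linear, and those without nontrivial automorphisms form a dense open set \cite{MM,KS,Poo}. So a random hypersurface over a large finite field has trivial automorphism group.

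Plane cubics are well understood, but for quartic surfaces this reasoning gives no information. Their nonlinear automorphisms occur along countably many subvarieties of the parameter space, and such a union may well contain most points over a finite field. Our first result determines the automorphism group of a random quartic surface.

For a surface $X$ over a field, we write $\Xb$ for its base change to an algebraic closure. The \emph{entropy} of $f\in\Aut(\Xb)$ is the logarithm of the spectral radius of $f^*$ on $\Pic(\Xb)$.

\begin{theorem}\label{thm:quartics}
Let $q$ be an odd prime power. All but a proportion $O((\log q)^{-1/2})$ of the smooth quartic surfaces $X\subseteq\PP^3$ over $\FF_q$ have the following properties:
\begin{enumerate}[(a)]
\item $\Xb$ has Picard rank $2$ and contains no integral curve of arithmetic genus $0$ or $1$;
\item $\Aut(\Xb)\cong\ZZ$, and a generator has entropy at least $10^{-4}\log q$;
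\item the subgroup $\Aut(X)$ of automorphisms defined over $\FF_q$ is trivial or equal to $\Aut(\Xb)$.
\end{enumerate}
Each of the two cases in (c) occurs for a proportion $\frac12+O((\log q)^{-1/2})$. The implied constants are absolute.
\end{theorem}

\subsection{Reductions of K3 surfaces}
We say that a K3 surface has \emph{positive entropy} if it has a geometric automorphism of positive entropy, and \emph{zero entropy} otherwise.

Let $X$ be a K3 surface over a number field $K\subseteq\CC$, and let $X_\pp$ be its reduction at a prime $\pp$ of good reduction. Let $T$ be the transcendental part of $H^2(X_\CC,\QQ)$, and $E$ its algebra of Hodge endomorphisms. By Zarhin \cite{Zar}, $E$ is a totally real field or a CM field. If $\Xb$ has Picard rank one, then $\Aut(\Xb)$ has order at most $2$. Almost none of the reductions behave in this way.

\begin{theorem}\label{thm:rank.one}
Suppose that $\Pic(\Xb)$ is generated by a class of square $2d$. Then $X_\pp$ has positive entropy for a set of primes $\pp$ of density one.

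If moreover $E=\QQ$, then for a set of primes of density one $\Xb_\pp$ has Picard rank $2$, it contains no integral curve of arithmetic genus $0$ or $1$, and $\Aut(\Xb_\pp)$ is infinite cyclic or infinite dihedral. It is cyclic if $d$ is not a square, and dihedral if $d=1$.
\end{theorem}

Theorem \ref{thm:rank.one} is the main case of the following characterization.

\begin{theorem}\label{thm:characterization}
For a K3 surface $X$ over a number field, the following are equivalent:
\begin{enumerate}[(a)]
\item $X_\pp$ has positive entropy for a set of primes $\pp$ of density one;
\item $X$ has positive entropy, or $E$ is totally real and $\dim_E T$ is odd.
\end{enumerate}
In particular (a) holds whenever the Picard rank of $\Xb$ is odd.
\end{theorem}

Poonen \cite{Poo} constructed hypersurfaces without automorphisms over every field, leaving aside plane cubics and quartic surfaces. Van Luijk \cite{vL} found such quartic surfaces in characteristic at most $19$. Theorem \ref{thm:quartics} shows that they are rare over large finite fields of odd characteristic. To our knowledge, it was not known whether a positive proportion of quartics has infinite automorphism group.

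Over $\CC$, automorphism groups in Picard rank $2$ are described in \cite{GLP}. Oguiso \cite{Ogu} proved that the fibers with infinite automorphism group are dense in a non-isotrivial projective family of K3 surfaces, and entropy in hyperk\"ahler families is studied in \cite{DOORV}. The closest arithmetic result is due to Charles \cite{Cha}, who determined the Picard \emph{rank} of most reductions of a K3 surface. In rank at least $3$ only finitely many lattices have zero entropy, by work of Nikulin, Vinberg, Brandhorst--Mezzedimi \cite{BM} and Yu \cite{Yu}. In rank $2$ there are infinitely many, so we need to know which integers the Picard lattice represents.

\subsection{Strategy}
The primitive cohomology of a polarized K3 surface has odd rank. Hence Frobenius is, up to sign, a rotation with an axis. This axis is algebraic by the Tate conjecture, as observed by Swinnerton-Dyer. We show that it is isotropic modulo a prime $\ell$ with probability about $1/\ell$. When this happens, the Picard lattice represents only one nonzero square class modulo $\ell$, namely that of the degree. For half of all primes $\ell$ this rules out $(-2)$-curves. Since $\sum 1/\ell$ diverges, almost every surface is obstructed at some prime. Further congruence conditions rule out genus one fibrations and automorphisms of finite order.

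Sieving Frobenius classes by their reductions modulo $\ell$ is a method of Chavdarov \cite{Chv} and Kowalski \cite{Kow}. Computing moments of fixed spaces by counting orbits is familiar from the study of Selmer groups, see \cite{FLR}.

\subsection{Outline}
Section \ref{sec:prelim} collects the facts on K3 surfaces that we use. In Section \ref{sec:typical} we read off the automorphism group from Frobenius modulo a few primes. In Section \ref{sec:sieve} we count elements of finite orthogonal groups and set up the sieve. Theorem \ref{thm:quartics} is proved in Section \ref{sec:quartics}, and Theorems \ref{thm:rank.one} and \ref{thm:characterization} in Section \ref{sec:number.fields}.

\section{Preliminaries on K3 surfaces}\label{sec:prelim}

\subsection{Automorphisms and entropy}
For an even hyperbolic lattice $N$, let $\Or^+(N)$ be the group of isometries preserving the positive cone, and $W(N)$ the subgroup generated by $(-2)$-reflections. The lattice $N$ has \emph{zero entropy} if every isometry preserving a chamber of $W(N)$ has spectral radius $1$.

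\begin{theorem}[{\cite[Theorem~15.2.6]{Huy}, \cite[Theorem~6.1]{LM}}]\label{thm:torelli}
Let $Y$ be a K3 surface over an algebraically closed field of characteristic $\ne2$. In characteristic $3$, assume that its Picard rank is $2$. Then $\Aut(Y)\to\Or^+(\Pic(Y))/W(\Pic(Y))$ has finite kernel, and its image has finite index.
\end{theorem}

So $Y$ has zero entropy if and only if $\Pic(Y)$ does. The next theorem is used only in Section \ref{sec:number.fields}. Part (a) combines \cite[Theorems~1.2 and~1.3]{BM} with the Nikulin--Vinberg classification of lattices with finite symmetry group recalled there, and part (b) is \cite[Proposition~3.4]{BM}.

\begin{theorem}\label{thm:zero.entropy}\hfill
\begin{enumerate}[(a)]
\item Up to isometry, only finitely many even hyperbolic lattices of rank $\ge3$ have zero entropy.
\item If an even hyperbolic lattice has zero entropy, then so do its even overlattices of finite index.
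\end{enumerate}
\end{theorem}

We also use three facts about a K3 surface $Y$ over $\overline{\FF}_p$ with $p$ odd. For $\ell\ne p$, the group $\Aut(Y)$ acts faithfully on $H^2(Y,\QQ_\ell)$ \cite[Theorem~1.4]{Keu}. The characteristic polynomial of an automorphism on this space has integer coefficients \cite{KM}. An involution preserving the regular $2$-form has exactly $8$ fixed points \cite[Theorem~3.3]{DK}.

\subsection{Lattices of rank $2$}

\begin{lemma}\label{lem:rank.two}
Let $N$ be an even hyperbolic lattice of rank $2$ and determinant $-\Delta$, without nonzero isotropic vectors, and let $h\in N$ have square $2d>0$. Then $\Or^+(N)$ is infinite cyclic or infinite dihedral. Each of its elements of infinite order has spectral radius $\lambda>\max\{1,\sqrt{\Delta}/d\}$.
\end{lemma}
\begin{proof}
The group $\Or^+(N)$ acts faithfully and discretely on the hyperbolic line, and it is infinite by Pell's equation. An element $f$ of infinite order is a translation, with eigenvalues $\lambda>1$ and $\lambda^{-1}$. Then $h.f(h)=d(\lambda+\lambda^{-1})$, so the sublattice spanned by $h$ and $f(h)$ has determinant $-d^2(\lambda-\lambda^{-1})^2$. Its absolute value is at least $\Delta$.
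\end{proof}

\subsection{Frobenius}\label{sec:frobenius}
Let $X$ be a K3 surface over $\FF_q$, with $q$ odd, and let $h\in\Pic(\Xb)$ be a Galois invariant ample class of square $2d$. For a prime $\ell\nmid2dq$, the orthogonal complement $P_\ell$ of $h$ in $H^2(\Xb,\ZZ_\ell(1))$ is unimodular of rank $21$. Frobenius acts on it by an isometry $F$, whose characteristic polynomial lies in $\QQ[x]$ and does not depend on $\ell$. We set
\[\varepsilon=\det(F)\in\{\pm1\},\qquad g=\varepsilon F\in\SO(P_\ell),\qquad V_\ell=P_\ell/\ell P_\ell,\]
and we write $g_\ell$ for the isometry of $V_\ell$ induced by $g$. Since the rank is odd, $g$ fixes a nonzero vector.

The Tate conjecture holds for $X$ over every finite extension of $\FF_q$, by work of Nygaard--Ogus, Maulik, Charles and Madapusi Pera, see \cite{MP}. Thus $\Pic(\Xb)\otimes\QQ_\ell$ is the space of classes fixed by some power of Frobenius.

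Suppose that $\Pic(\Xb)$ has rank $2$, and let $v$ generate the orthogonal complement of $h$ in it. As $2d$ is a unit at $\ell$, we have
\begin{equation}\label{eq:splitting}
\Pic(\Xb)\otimes\ZZ_\ell=\ZZ_\ell h\oplus\ZZ_\ell v.
\end{equation}
A fixed vector of $g$ is fixed by $F^2$, hence proportional to $v$. Therefore $g(v)=v$ and $F(v)=\varepsilon v$. By the Kummer sequence, $\Pic(\Xb)\otimes\ZZ_\ell$ is primitive in $H^2(\Xb,\ZZ_\ell(1))$, so the image of $v$ in $V_\ell$ is nonzero.

\section{Typical K3 surfaces}\label{sec:typical}

We keep the notation of Section \ref{sec:frobenius}. Let $B$ be the least common multiple of all positive integers $k$ with $\varphi(k)\le441$.

\subsection{The Picard lattice}

\begin{definition}
Let $V$ be a nondegenerate quadratic space of dimension $21$ over $\FF_\ell$, with $\ell$ odd, and let $u\in\SO(V)$.
\begin{enumerate}[(a)]
\item We call $u$ \emph{generic} if $\ell\equiv1\pmod B$, the characteristic polynomial of $u$ has an irreducible factor of degree $20$, and $u^B$ has $21$ distinct eigenvalues.
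\item For $s\in\{0,1,-1\}$, we say that $u$ has an \emph{axis of type $s$} if $\ker(u-1)$ is a line, spanned by a vector $w$ with Legendre symbol $\leg{w^2}=s$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:generic}
Suppose that $g_\ell$ is generic. Then $\Pic(\Xb)$ has rank $2$. Moreover every automorphism of $\Xb$ of finite order acts by $\pm1$ on the orthogonal complement $T_\ell$ of $\Pic(\Xb)$ in $H^2(\Xb,\QQ_\ell(1))$.
\end{proposition}
\begin{proof}
The ratio of two eigenvalues of $g$ has degree at most $441$ over $\QQ$. If it is a root of unity, its order divides $B$. Since $g^B$ has distinct eigenvalues, it follows that every positive power of $g$ has distinct eigenvalues. In particular each of these powers fixes only a line, and the Picard rank is $2$.

The characteristic polynomial of $g$ on $T_\ell$ is irreducible modulo $\ell$. Hence $L=\QQ_\ell[g|_{T_\ell}]$ is the unramified extension of $\QQ_\ell$ of degree $20$, and $T_\ell$ has dimension one over $L$. Taking adjoints induces the automorphism $g\mapsto g^{-1}$ of $L$, which has order $2$. The roots of unity in $L$ have order prime to $\ell$, so this automorphism acts on them by $\zeta\mapsto\zeta^{\ell^{10}}$.

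Let $f\in\Aut(\Xb)$ have finite order. It is defined over a finite field, so $f^*$ commutes on $T_\ell$ with a positive power of $g$. That power has distinct eigenvalues, so $f^*$ commutes with $g$ on $T_\ell$, and acts by a root of unity $\zeta\in L$. Since $f^*$ is an isometry, $\zeta^{\ell^{10}+1}=1$. Since $\zeta$ has degree at most $22$ over $\QQ$, we also have $\zeta^B=1$. As $\ell^{10}+1\equiv2\pmod B$, we get $\zeta=\pm1$.
\end{proof}

\begin{proposition}\label{prop:axis}
Suppose that $\Pic(\Xb)$ has rank $2$ and determinant $-\Delta$, and that $g_\ell$ has an axis of type $s$.
\begin{enumerate}[(a)]
\item We have $\leg{\Delta}=\leg{-2d}s$.
\item If $s=0$ and $\leg{kd}=-1$, then $\Pic(\Xb)$ has no vector of square $2k$.
\end{enumerate}
\end{proposition}
\begin{proof}
The image of $v$ spans the axis, so $\leg{v^2}=s$. By \eqref{eq:splitting}, the numbers $-\Delta$ and $2d\,v^2$ agree up to the square of an $\ell$-adic unit. This gives (a). If $s=0$, then $(ah+bv)^2\equiv2da^2\pmod\ell$ for all $a,b\in\ZZ_\ell$, which gives (b).
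\end{proof}

\subsection{The automorphism group}

\begin{definition}\label{def:typical}
The pair $(X,h)$ is \emph{typical} if the following hold:
\begin{enumerate}[(1)]
\item $g_\ell$ is generic for some $\ell\nmid2dq$;
\item $\Pic(\Xb)$ has no nonzero isotropic vector;
\item $\Pic(\Xb)$ has no vector of square $-2$;
\item if $d$ is not a square, $\Pic(\Xb)$ has no vector of square $2$.
\end{enumerate}
\end{definition}

By adjunction, a typical surface contains no integral curve of arithmetic genus $0$ or $1$.

\begin{theorem}\label{thm:typical}
Let $(X,h)$ be typical.
\begin{enumerate}[(a)]
\item The group $\Aut(\Xb)$ embeds in $\Or^+(\Pic(\Xb))$ with finite index. In particular it is infinite cyclic or infinite dihedral, and $X$ has positive entropy.
\item If $d$ is not a square, then $\Aut(\Xb)\cong\ZZ$. In this case $\Aut(X)=\Aut(\Xb)$ if $\varepsilon=1$, and $\Aut(X)$ is trivial if $\varepsilon=-1$.
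\end{enumerate}
\end{theorem}
\begin{proof}
Put $N=\Pic(\Xb)$. It has rank $2$ and $W(N)$ is trivial. By Theorem \ref{thm:torelli}, the map $\Aut(\Xb)\to\Or^+(N)$ has finite kernel and image of finite index.

Let $f\ne1$ be an automorphism of finite order. We claim that $f$ is an involution with quotient $\PP^2$. It acts on $N$ trivially or by a reflection, and on $T_\ell$ by $\pm1$, where $\ell$ is as in condition (1). Hence $f^2=1$ by faithfulness, and the Lefschetz number of $f$ is one of $24$, $22$, $-16$, $-18$. As this number is not $8$, the involution changes the sign of the $2$-form. As it is not $0$, the fixed locus is nonempty. It is therefore a smooth curve $R$, the quotient $\pi\colon\Xb\to Y$ is a smooth surface, and $\pi^*K_Y=-R$. In particular $K_Y$ is not nef.

There is no curve of negative square on $Y$, since its preimage would contain a $(-2)$-curve. So $Y$ is minimal, and it is $\PP^2$ or a ruled surface. A fiber of a ruling would pull back to a nonzero isotropic vector of $N$. This proves the claim.

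It follows that $f$ acts nontrivially on $N$. Hence the kernel above is trivial, and (a) follows from Lemma \ref{lem:rank.two}. It also follows that the pullback of a line has square $2$. So if $d$ is not a square, $\Aut(\Xb)$ is torsion free, hence infinite cyclic.

By (a), an automorphism is defined over $\FF_q$ if and only if it commutes with Frobenius on $N$. Frobenius fixes $h$ and sends $v$ to $\varepsilon v$. It is thus the identity if $\varepsilon=1$. If $\varepsilon=-1$, it is a reflection, which commutes with no element of $\Or^+(N)$ of infinite order.
\end{proof}

\section{The sieve}\label{sec:sieve}

\subsection{Counting in orthogonal groups}
Let $V$ be a nondegenerate quadratic space of dimension $21$ over $\FF_\ell$, with $\ell\ge5$. Let $\Omega(V)\subseteq\SO(V)$ be the kernel of the spinor norm. It is a simple group, and $\Or(V)/\Omega(V)\cong(\ZZ/2)^2$.

\begin{proposition}\label{prop:count}
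In each coset of $\Omega(V)$ in $\SO(V)$:
\begin{enumerate}[(a)]
\item the proportion of elements with an axis of type $0$ is at least $1/(\ell+2)$;
\item for $s=\pm1$, the proportion of elements with an axis of type $s$ is at least $1/4$;
\item if $\ell\equiv1\pmod B$ is large enough, the proportion of generic elements is at least $1/21$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $u$ be a uniformly random element of the coset, and let $j\le3$. By Witt's theorem, the linearly independent $j$-tuples with a given Gram matrix form one $\Or(V)$-orbit. The orthogonal complement of such a tuple contains a nondegenerate plane, so its stabilizer maps onto $\Or(V)/\Omega(V)$. Hence $u$ sends the tuple to a uniformly random element of its orbit. The expected number of fixed tuples in each orbit is therefore $1$.

Fix $a\in\FF_\ell$. The expected number of nonzero fixed vectors of square $a$ is $1$. The expected number of independent fixed triples whose first vector has square $a$ is at most $\ell^5$, the number of possible Gram matrices.

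Since $\det(u)=(-1)^{\rk(u-1)}$, the fixed space of $u$ has odd dimension. If it is not a line, each of its nonzero vectors extends in at least $(\ell^3-\ell)(\ell^3-\ell^2)$ ways to an independent fixed triple. Such elements $u$ thus contribute at most
\[\frac{\ell^5}{(\ell^3-\ell)(\ell^3-\ell^2)}\le\frac2\ell\]
to the expected number of nonzero fixed vectors of square $a$. The elements whose fixed space is a line contribute at least $1-2/\ell$. An isotropic line has $\ell-1$ nonzero vectors, and any line has at most two vectors of a given nonzero square. So the proportions in (a) and (b) are at least $(1-2/\ell)/(\ell-1)\ge1/(\ell+2)$ and $(1-2/\ell)/2\ge1/4$.

For (c), let $x\mapsto\bar x$ be the involution of $M=\FF_{\ell^{20}}$, and equip $M$ with the form $\operatorname{Tr}_{M/\FF_\ell}(x\bar y)$. Then $V$ is the orthogonal sum of a suitable line and $M$. The group $\mu=\{\zeta\in M:\zeta\bar\zeta=1\}$ has order $\ell^{10}+1$, and embeds in $\SO(V)$ by $\zeta\mapsto u_\zeta=1\oplus\zeta$.

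The element $u_\zeta$ is generic unless $\zeta^B$ lies in $\FF_{\ell^{10}}$ or $\FF_{\ell^4}$. This excludes at most $B(\ell^2+3)$ values of $\zeta$. The centralizer in $\SO(V)$ of a generic $u_\zeta$ is $\mu$, so its conjugacy class has $|\SO(V)|/|\mu|$ elements. By comparing eigenvalues, this class meets $\mu$ in at most $20$ elements.

If $\zeta=b/\bar b\ne-1$, then Zassenhaus' formula \cite{Zas} gives the spinor norm of $u_\ze$\!\!\!\!\! as the square class of
\[N_{M/\FF_\ell}\Bigl(\frac{1+\zeta}2\Bigr)=N_{M/\FF_\ell}\Bigl(\frac{b+\bar b}2\Bigr)\,N_{M/\FF_\ell}(b)^{-1}.\]
The first factor is a square, because $b+\bar b\in\FF_{\ell^{10}}$. The second can be a nonsquare. So half of $\mu$ lies in each coset of $\Omega(V)$. The proportion of generic elements in either coset is then at least
\[\frac1{20}\Bigl(1-\frac{2B(\ell^2+3)}{\ell^{10}+1}\Bigr),\]
which proves (c).
\end{proof}

\subsection{A sieve inequality}
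Let $\mathcal L$ be a set of primes $\ell\ge5$, with a space $V_\ell$ as above for each $\ell\in\mathcal L$. A \emph{sieve} consists of conjugation invariant subsets $A_\ell\subseteq\Or(V_\ell)$ and numbers $\beta_\ell>0$, such that $A_\ell$ has proportion at least $\beta_\ell$ in each of the four cosets of $\Omega(V_\ell)$. A family $(F_\ell)_{\ell\in\mathcal L}$ of isometries \emph{survives} if $F_\ell\notin A_\ell$ for all $\ell$.

In what follows $m,m'$ denote squarefree products of primes in $\mathcal L$. Let $\alpha(F_\ell)$ be the proportion of $A_\ell$ in the coset of $F_\ell$, and put
\[\beta_m=\prod_{\ell\mid m}\beta_\ell,\qquad
\psi_m=\beta_m\prod_{\ell\mid m}\Bigl(1-\frac{\mathbf 1_{A_\ell}(F_\ell)}{\alpha(F_\ell)}\Bigr),\qquad
H(z)=\sum_{m\le z}\beta_m,\qquad\Psi_z=\sum_{m\le z}\psi_m.\]

\begin{lemma}\label{lem:sieve}
Each $\psi_m$ is a class function with $|\psi_m|\le1$. On surviving families, $\Psi_z=H(z)$. The mean of $\Psi_z^2$ over any coset of $\prod_{\ell\in\mathcal L,\,\ell\le z}\Omega(V_\ell)$ is at most $H(z)$. More precisely, the mean of $\psi_m\psi_{m'}$ is $0$ if $m\ne m'$, and at most $\beta_m$ if $m=m'$.
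\end{lemma}
\begin{proof}
The function $1-\mathbf 1_{A_\ell}/\alpha$ equals $1$ outside $A_\ell$ and has absolute value at most $1/\beta_\ell$. On each coset of $\Omega(V_\ell)$ it has mean $0$ and mean square $(1-\alpha)/\alpha\le1/\beta_\ell$. Now take products over $\ell$.
\end{proof}

We use the following four sieves, one for each condition in Definition \ref{def:typical}. In each of them we keep only primes $\ell\nmid2d$ larger than a sufficiently large constant $\ell_0$, and we may omit one further prime, the characteristic. The fourth is used only when $d$ is not a square.
\[
\begin{array}{c|c|c|c}
&\text{primes in }\mathcal L&\text{$F_\ell\in A_\ell$ if and only if }\det(F_\ell)F_\ell&\beta_\ell\\\hline
(\mathrm S1)&\ell\equiv1\pmod B&\text{is generic}&1/21\\[2pt]
(\mathrm S2)&\text{all}&\text{has an axis of type }-\leg{-2d}&1/4\\[2pt]
(\mathrm S3)&\leg{-d}=-1&\text{has an axis of type }0&1/(\ell+2)\\[2pt]
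(\mathrm S4)&\leg{d}=-1&\text{has an axis of type }0&1/(\ell+2)
\end{array}
\]
The values $\beta_\ell$ are given by Proposition \ref{prop:count}, since $F_\ell\mapsto\det(F_\ell)F_\ell$ maps each coset of $\Omega(V_\ell)$ bijectively onto a coset contained in $\SO(V_\ell)$.

\begin{proposition}\label{prop:four.sieves}
If $(X,h)$ is not typical, then its Frobenius survives one of the four sieves. For each of them, $H(z)\gg(\log z)^{1/2}$ for $z\ge1$, with a constant depending only on $d$ and $\ell_0$.
\end{proposition}
\begin{proof}
The first statement follows from Propositions \ref{prop:generic} and \ref{prop:axis}, as a lattice of rank $2$ and determinant $-\Delta$ is isotropic only if $\Delta$ is a square.

We always have $H(z)\ge1$, so we may assume that $z$ is large. For (S1) and (S2), the terms with $m$ prime give $H(z)\gg z/\log z$. For (S3) and (S4), put $y=z^{1/4}$. Choose $m$ at random among the squarefree products of primes of $\mathcal L$ up to $y$, with probability proportional to $\beta_m$. The mean of $\log m$ is at most $\sum_{\ell\le y}(\log\ell)/\ell\le2\log y$, so $m\le z$ with probability at least $1/2$. Hence
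\[H(z)\ge\frac12\prod_{\ell\in\mathcal L,\ \ell\le y}\Bigl(1+\frac1{\ell+2}\Bigr)\gg(\log z)^{1/2},\]
by Mertens' theorem for arithmetic progressions.
\end{proof}

\section{Quartic surfaces over finite fields}\label{sec:quartics}

In this section $d=2$, and $q$ is a power of an odd prime $p$. We apply the sieve on one pencil of quartics at a time, which makes all estimates uniform in $p$.

\subsection{Pencils}
Quartic surfaces are parametrized by $\PP^{34}$. The singular ones form the zero locus of the discriminant $D$, an integral form of degree $108$ which is geometrically irreducible modulo every odd prime \cite[\S2]{Sai}. We call a line in $\PP^{34}$ \emph{good} if $D$ has exactly $108$ distinct geometric zeros on it. A general line is good, and the other lines lie in a hypersurface of bounded degree in the Grassmannian. So all but a proportion $O(1/q)$ of the lines over $\FF_q$ are good.

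Let $P$ be the primitive cohomology lattice of a complex quartic, and let $V_\ell=P/\ell P$. The monodromy group $\Gamma$ of the family of all smooth complex quartics has finite index in $\Or(P)$ and contains reflections \cite{Bea}. By strong approximation, there is an $\ell_0$ such that the image $G_m$ of $\Gamma$ in $\prod_{\ell\mid m}\Or(V_\ell)$ contains $\prod_{\ell\mid m}\Omega(V_\ell)$ whenever all prime factors of $m$ exceed $\ell_0$.

\begin{lemma}\label{lem:chebotarev}
Let $U$ be the complement of the zeros of $D$ in a good line over $\FF_q$. Let $m$ be prime to $p$, with all prime factors larger than $\ell_0$. There is a coset $C$ of $G_m$ such that, for every class function $\psi$ on $\prod_{\ell\mid m}\Or(V_\ell)$ with $|\psi|\le1$,
\[\frac1{|U(\FF_q)|}\sum_{t\in U(\FF_q)}\psi(F_t)=\frac1{|C|}\sum_{\gamma\in C}\psi(\gamma)+O\bigl(|G_m|\,q^{-1/2}\bigr).\]
Here $q>216$, the isometry $F_t$ is the Frobenius of the fiber at $t$, and the implied constant is absolute.
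\end{lemma}
\begin{proof}
Lift the line to the ring of Witt vectors of $\FF_q$. The zero scheme of $D$ on the lift is finite \'etale, and primitive cohomology modulo the primes dividing $m$ is a local system on its complement. By Abhyankar's lemma and the specialization theorem for tame fundamental groups \cite[Expos\'e~XIII]{SGA1}, this local system is tamely ramified, and its geometric monodromy group is the same in both fibers. By Zariski's theorem on lines transversal to a hypersurface, that group is $G_m$ in characteristic $0$.

Let $C$ be the coset of $G_m$ in the arithmetic monodromy group that lies over Frobenius. The geometric $G_m$-cover of $U$ is tame with at most $108$ branch points, so its genus is $O(|G_m|)$. For $\gamma\in C$, its $\gamma$-twist $U_\gamma$ therefore has $q+O(|G_m|\sqrt q)$ rational points, by Weil's bound. The lemma follows from the usual identity
\[\sum_{t\in U(\FF_q)}\psi(F_t)=\frac1{|C|}\sum_{\gamma\in C}\psi(\gamma)\,|U_\gamma(\FF_q)|.\qedhere\]
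\end{proof}

\begin{proposition}\label{prop:survivors}
Let $q>216$ and $z=q^{1/2000}$. For any sieve using only primes $\ell>\ell_0$ different from $p$, the proportion of smooth quartics over $\FF_q$ whose Frobenius survives is $O(1/H(z))$. The implied constant is absolute.
\end{proposition}
\begin{proof}
Fix a good line. The function $\Psi_z^2$ is a sum of at most $z^2$ terms $\psi_m\psi_{m'}$, and $|G_{mm'}|\le z^{882}$. A coset of $G_{mm'}$ is a union of cosets of $\prod_{\ell\mid mm'}\Omega(V_\ell)$. By Lemmas \ref{lem:sieve} and \ref{lem:chebotarev}, the mean of $\Psi_z^2$ over $U(\FF_q)$ is at most
\[H(z)+O(z^{884}q^{-1/2})=O(H(z)).\]
Each survivor contributes $H(z)^2$, so survivors form a proportion $O(1/H(z))$ of the line.

Every point of $\PP^{34}(\FF_q)$ lies on the same number of lines, so we may average over all lines. The lines that are not good and the singular quartics change the proportion by $O(1/q)$. This is harmless, as $H(z)\le z$.
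\end{proof}

\subsection{Proof of Theorem \ref{thm:quartics}}
We may assume that $q$ is large. By Propositions \ref{prop:four.sieves} and \ref{prop:survivors}, all but a proportion $O((\log q)^{-1/2})$ of the smooth quartics are typical. By Theorem \ref{thm:typical}, these satisfy (a), (c) and $\Aut(\Xb)\cong\ZZ$.

The case in (c) is determined by $\varepsilon$. Apply Lemma \ref{lem:chebotarev} to $\psi=\det$, with $m$ the smallest prime larger than $\ell_0$ and different from $p$. Since $G_m$ contains a reflection, the mean of $\psi$ over $C$ is $0$. Averaging over lines, each sign occurs for a proportion $\frac12+O(q^{-1/2})$.

It remains to bound the entropy. Put $z=q^{1/2000}$, and fix a positive integer $\Delta\le z^{1/2}$. For primes $\ell>\ell_0$ not dividing $p\Delta$, define $A_\ell$ by requiring $\det(F_\ell)F_\ell$ to have an axis of type $-\leg{-4\Delta}$. This is a sieve with $\beta_\ell=1/4$ and $H(z)\gg z/\log z$, uniformly in $\Delta$. By Proposition \ref{prop:axis}(a), every quartic whose geometric Picard lattice has rank $2$ and determinant $-\Delta$ survives it.

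Summing the bound of Proposition \ref{prop:survivors} over $\Delta$, these quartics form a proportion $O(z^{-1/2}\log z)$. For all other typical quartics, Lemma \ref{lem:rank.two} shows that a generator of $\Aut(\Xb)$ has entropy at least
\[\log(z^{1/4}/2)=\frac{\log q}{8000}-\log2\ge10^{-4}\log q.\]
This concludes the proof. \qed

\begin{remark}
The exponent $1/2$ comes from (S3) and (S4), which each use half of the primes. We do not prove that it is optimal. Characteristic $2$ is excluded both in Theorem \ref{thm:typical} and in the use of good lines.
\end{remark}

\section{K3 surfaces over number fields}\label{sec:number.fields}

Let $X$ be a K3 surface over a number field $K$, of geometric Picard rank $\rho$. Fix a Galois invariant ample class $h$ of square $2d$, which we take to be the generator if $\rho=1$. Discarding finitely many primes, we assume that $\pp$ has residue characteristic at least $5$, that $X$ has good reduction at $\pp$, and that $h$ remains ample. Let $\rho_\pp$ be the Picard rank of $\Xb_\pp$.

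\begin{theorem}[{Charles \cite[Theorem~1]{Cha}}]\label{thm:charles}
If $E$ is totally real and $\dim_ET$ is odd, then $\rho_\pp\ge\rho+[E:\QQ]$ for all $\pp$ as above. Otherwise, after a finite extension of $K$, we have $\rho_\pp=\rho$ for a set of primes of density one.
\end{theorem}

Reductions of Picard rank at least $3$ are handled by a boundedness argument.

\begin{lemma}\label{lem:high.rank}
Only finitely many $\pp$ are such that $\rho_\pp>\max\{\rho,2\}$ and $X_\pp$ has zero entropy.
\end{lemma}
\begin{proof}
By Theorems \ref{thm:torelli} and \ref{thm:zero.entropy}(a), the lattices $\Pic(\Xb_\pp)$ at these primes fall into finitely many isometry classes. Each of them has finitely many orbits of vectors of square $2d$. So there is a constant $c$ such that each $\Pic(\Xb_\pp)$ is generated by classes $x$ with $|x^2|\le c$ and $|x.h|\le c$.

Consider the relative Picard scheme of a smooth projective model of $X$. The part on which these two inequalities hold is of finite type \cite[Theorem~9.6.20]{Kle}, and its generic fiber is finite. Hence, for all but finitely many $\pp$, each of its geometric points over $\pp$ is the specialization of a class on $\Xb$. For such $\pp$ we would have $\rho_\pp=\rho$.
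\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank.one}]
Since $\dim_\QQ T=21$, the field $E$ is totally real and $\dim_ET$ is odd. If $E\ne\QQ$, then $\rho_\pp\ge3$ by Theorem \ref{thm:charles}, and Lemma \ref{lem:high.rank} applies.

Assume that $E=\QQ$, and let $P=T\cap H^2(X_\CC,\ZZ)$ and $V_\ell=P/\ell P$. The Mumford--Tate group of $T(1)$ is $\SO(T)$ \cite{Zar}. By the adelic open image theorem of Cadoret and Moonen \cite[Theorem~6.6]{CM}, the image of the absolute Galois group of $K$ acting on $P\otimes\widehat\ZZ(1)$ contains an open subgroup of $\SO(P\otimes\widehat\ZZ)$. So there is an $\ell_0$ such that, for every $z$, the Galois image in $\prod_{\ell_0<\ell\le z}\Or(V_\ell)$ is a union of cosets of $\prod_{\ell_0<\ell\le z}\Omega(V_\ell)$.

Fix $z$ and one of the four sieves. By Lemma \ref{lem:sieve}, the mean of $\Psi_z^2$ over the Galois image is at most $H(z)$. By Chebotarev's density theorem, the primes $\pp$ whose Frobenius survives have upper density at most $1/H(z)$. Letting $z\to\infty$ and using Proposition \ref{prop:four.sieves}, we find that $(X_\pp,h)$ is typical for a set of primes of density one.

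The assertions now follow from Theorem \ref{thm:typical}. If $d=1$, the covering involution of the double plane $\Xb$ specializes to almost all $\Xb_\pp$, so the group is dihedral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:characterization}]
(b) $\Rightarrow$ (a): An automorphism of $\Xb$ specializes to all but finitely many $\Xb_\pp$. Its entropy cannot decrease, since the specialization map on Picard lattices is injective and equivariant. This settles the case where $X$ has positive entropy. Suppose instead that $E$ is totally real and $\dim_ET$ is odd. If $\rho=1$, we apply Theorem \ref{thm:rank.one}. If $\rho\ge2$, we apply Theorem \ref{thm:charles} and Lemma \ref{lem:high.rank}.

(a) $\Rightarrow$ (b): Suppose that (b) fails. Then $\Pic(\Xb)$ has zero entropy by Theorem \ref{thm:torelli}. By Theorem \ref{thm:charles}, we have $\rho_\pp=\rho$ for a set of primes of $K$ of positive lower density. At these primes $\Pic(\Xb_\pp)$ is an overlattice of $\Pic(\Xb)$ of finite index. By Theorem \ref{thm:zero.entropy}(b), $X_\pp$ has zero entropy, so (a) fails.

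Finally, if $\rho$ is odd, then so is $\dim_\QQ T=22-\rho$. Hence $E$ is totally real and $\dim_ET$ is odd.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bea} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, in: Lecture Notes in Math. 1194, Springer, 1986.
\bibitem{BM} S. Brandhorst and G. Mezzedimi, \emph{Borcherds lattices and K3 surfaces of zero entropy}, Amer. J. Math., to appear; arXiv:2211.09600.
\bibitem{CM} A. Cadoret and B. Moonen, \emph{Integral and adelic aspects of the Mumford--Tate conjecture}, J. Inst. Math. Jussieu 19 (2020).
\bibitem{Cha} F. Charles, \emph{On the Picard number of K3 surfaces over number fields}, Algebra Number Theory 8 (2014).
\bibitem{Chv} N. Chavdarov, \emph{The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. 87 (1997).
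\bibitem{DOORV} F. A. Denisi, K. Oguiso, C. Onorati, F. Rizzo and S. Viktorova, \emph{Algebraic entropy of birational automorphism groups in families of hyper-K\"ahler manifolds}, arXiv:2610.05173.
\bibitem{DK} I. Dolgachev and J. Keum, \emph{Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic}, Ann. of Math. 169 (2009).
\bibitem{FLR} T. Feng, A. Landesman and E. Rains, \emph{The geometric distribution of Selmer groups of elliptic curves over function fields}, Math. Ann. 387 (2023).
\bibitem{GLP} F. Galluzzi, G. Lombardo and C. Peters, \emph{Automorphs of indefinite binary quadratic forms and K3-surfaces with Picard number 2}, Rend. Semin. Mat. Univ. Politec. Torino 68 (2010).
\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
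\bibitem{KM} N. Katz and W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).
\bibitem{KS} N. Katz and P. Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc., 1999.
\bibitem{Keu} J. Keum, \emph{Orders of automorphisms of K3 surfaces}, Adv. Math. 303 (2016).
\bibitem{Kle} S. Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Amer. Math. Soc., 2005.
\bibitem{Kow} E. Kowalski, \emph{The large sieve and its applications}, Cambridge University Press, 2008.
\bibitem{LM} M. Lieblich and D. Maulik, \emph{A note on the cone conjecture for K3 surfaces in positive characteristic}, Math. Res. Lett. 25 (2018).
\bibitem{vL} R. van Luijk, \emph{Quartic K3 surfaces without nontrivial automorphisms}, Math. Res. Lett. 13 (2006).
\bibitem{MP} K. Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015).
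\bibitem{MM} H. Matsumura and P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. 3 (1964).
\bibitem{Ogu} K. Oguiso, \emph{Local families of K3 surfaces and applications}, J. Algebraic Geom. 12 (2003).
\bibitem{Poo} B. Poonen, \emph{Varieties without extra automorphisms III: hypersurfaces}, Finite Fields Appl. 11 (2005).
\bibitem{Sai} T. Saito, \emph{The discriminant and the determinant of a hypersurface of even dimension}, Math. Res. Lett. 19 (2012).
\bibitem{Yu} X. Yu, \emph{K3 surface entropy and automorphism groups}, preprint, 2022.
\bibitem{Zar} Yu. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983).
\bibitem{Zas} H. Zassenhaus, \emph{On the spinor norm}, Arch. Math. 13 (1962).
\end{thebibliography}

\end{document}
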